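# Sharp yield tracking for age-structured chemostats, with and without substrate dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the tracking theorem of Schmidt, Karafyllis and Krstic. For their controller we remove the assumption on the birth kernel and obtain every decay rate below the spectral gap, which no input can exceed. We characterize the trackable references and compute the least achievable asymptotic error for all others. We also prove global tracking and stabilization theorems for the model with substrate dynamics, which they left open.

## 1. Setting and known results

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(0,A)$. The plant is
$$x_t+x_a=-(\mu(a)+D(t))x,\qquad x(0,t)=\langle k,x(t)\rangle,\qquad y=\langle p,x(t)\rangle. \tag{1}$$
The functions $\mu,k,p\ge0$ are continuous, and $k,p\not\equiv0$. Inputs are measurable with values in $[\alpha,\beta]\subset[0,\infty)$, and sat is the projection onto this interval. States are positive functions with $\ln x\in L^\infty(0,A)$. Solutions are defined along characteristics.

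Let $D^*$ be the number for which $\kappa(a)=k(a)e^{-D^*a-\int_0^a\mu}$ has integral 1, and assume $\alpha<D^*<\beta$. Let $x^*$ be the multiple of $e^{-D^*a-\int_0^a\mu}$ with $\langle p,x^*\rangle=1$. Put
$$K(a)=\int_a^A\kappa,\quad \bar a=\int_0^AK,\quad \Pi(x)=\frac{\langle K,x/x^*\rangle}{\bar a},\quad H(x)=\ln\frac{\operatorname{ess\,sup}(x/x^*)}{\operatorname{ess\,inf}(x/x^*)}.$$
For a reference $y_{\rm ref}=e^{r}$, put $x_{\rm ref}=y_{\rm ref}x^*$ and $w=\ln(y/y_{\rm ref})$. *Tracking* means $w\to0$. For $r\in C^1$, the input margins are
$$m_+=\beta-D^*+r',\qquad m_-=D^*-\alpha-r',\qquad m=\inf_t\min(m_+,m_-).$$

The controller of [1], with gains $\gamma,l_1,l_2>0$, is
$$D=\operatorname{sat}(z_2-r'+\gamma w),\quad z_1'=z_2-r'-D+l_1(w-z_1),\quad z_2'=l_2(w-z_1).\tag{2}$$
Write $\eta=\ln\Pi(x)-r$, $\zeta=z-(\eta,D^*)$ and $\mathcal E=\|\ln(x/x_{\rm ref})\|_\infty+|\zeta|$.

**The theorem of [1]**, which extends [2], assumes $m>0$ and
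$$\int_0^A|\kappa-\lambda K/\bar a|<1\quad\text{for some }\lambda>0.\tag{B}$$
It gives a Lyapunov functional and the estimate $\mathcal E(t)\le\chi(\mathcal E(0))e^{-Lt/4}$. The proof produces a doubly exponential $\chi$ and a rate $L$ that tends to zero with $m$. As noted in [1], (B) serves to construct the functional. It fails whenever $k=0$ on $[0,A/2]$, because the integral is then at least $1+\lambda(\int_0^{A/2}K-\int_{A/2}^AK)/\bar a\ge1$.

**Later work** treats intraspecific competition [3], actuator dynamics [4] and two species [5]. The Lyapunov theorems of [4,5] still assume (B). General funnel control under saturation either imposes sufficient feasibility inequalities or widens the funnel [6].

For substrate dynamics, on an unbounded age interval, [7] proves well-posedness and [8] globally stabilizes a three-state ODE reduction available for special kernels. Global stability under constant dilution is proved in [9], given structural conditions on the kernels and several parameter inequalities.

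I know of no earlier characterization of the trackable references, and no global yield tracking theorem for the age-structured model with substrate dynamics.

## 2. New results

### The original controller

Let $\hat\kappa$ be the Laplace transform of $\kappa$. The spectral gap is
$$\omega_*=-\sup\{\operatorname{Re}s:\hat\kappa(s)=1,\ s\ne0\}.$$
Let $-\omega_o$ be the largest real part of a root of $s^2+l_1s+l_2$. Let $\Phi_s$ be the flow of (1) with $D\equiv D^*$.

**Theorem 1.** *Do not assume (B). Let $0<\omega<\min(\gamma,\omega_o,\omega_*)$. There are constants $\nu,T,c_1,c_2,C>0$ and a Euclidean norm $|\cdot|_P$, all independent of the reference, such that*
$$V=|\eta|+c_1|\zeta|_P+c_2\sup_{0\le s\le T}e^{\nu s}H(\Phi_sx)\tag{3}$$
*satisfies $\mathcal E/C\le V\le C\mathcal E$, and the following hold.*

*(a) If $m>0$, then along (1)–(2) the functional $V$ is nonincreasing and $V'\le-\min(\omega V,m)$ a.e. Consequently*
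$$\mathcal E(t)\le C^2\mathcal E(0)\exp\big(-\omega\,(t-C\mathcal E(0)/m)_+\big).\tag{4}$$

*(b) If only $m_\pm\ge0$, then $\mathcal E\to0$ for all initial data if and only if $\int_0^\infty m_+=\int_0^\infty m_-=\infty$.*

*(c) There is an initial state from which every input gives $\|\ln(x/x_{\rm ref})\|_\infty\ge ce^{-\omega_*t}$, with $c>0$. If $r$ is affine, then for each $s>0$ there is a state with $\|\ln(x/x_{\rm ref})\|_\infty=s$ from which every input leaves this error at least $s-mt$.*

Suitable gains therefore give every rate below $\omega_*$. By (c), no larger rate is possible, and the delay in (4) has the right order. Estimate (4) implies an estimate of the form in [1], since $(t-s/m)_+\ge\min(m,1)t-s$.

### Arbitrary references and time-varying plants

Now let $r$ be merely continuous. We also allow the plant
$$x_t+x_a=-\big(\mu(a,t)+\langle h(\cdot,t),x\rangle+D\big)x,\quad x(0,t)=\langle k(\cdot,t),x\rangle,\quad y=\langle p(\cdot,t),x\rangle.\tag{5}$$
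Its coefficients are continuous and nonnegative, with $k(\cdot,t),p(\cdot,t)\not\equiv0$ for each $t$. Define
$$E^*=\sup_{t_0,\,x(t_0)}\ \inf_D\ \limsup_{t\to\infty}|w(t)|.$$
This is the best error that can be guaranteed with full knowledge of the plant, the state and the future. For plant (1), put
$$M_+(t)=(\beta-D^*)t+r(t),\qquad M_-(t)=(D^*-\alpha)t-r(t),$$
$$\Delta=\lim_{\tau\to\infty}\ \sup_{t\ge s\ge\tau}\ \max_\pm\big(M_\pm(s)-M_\pm(t)\big)\in[0,\infty].$$
For a continuous $f>0$, consider the following law, which is in the spirit of funnel control [6]:
$$D=\operatorname{sat}\Big(\frac{\alpha+\beta}2+\frac{\beta-\alpha}{2f(t)}\,w\Big).\tag{6}$$

**Theorem 2.**

*(a) For plant (1), $E^*=\Delta/2$ if both $M_\pm\to\infty$, and $E^*=\infty$ otherwise. A reference can be tracked from every state if and only if both $M_\pm\to\infty$ and $\Delta=0$.*

*(b) For every plant (5) and every initial state, (6) gives $\limsup|w|\le2E^*+\limsup f$. Thus, if $f\to0$, this one law tracks every reference that is trackable from every initial time and state.*

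*(c) For plant (1) and bounded $r$, a controller using only $y$, the input bounds and the reference, including its future values, achieves $\limsup|w|=E^*$. No deterministic controller without future values can improve the factor 2 in (b).*

For example, take $r=\lambda\sin t$ and $[\alpha,\beta]=[D^*-c,D^*+c]$. The theorem of [1] covers $0\le\lambda<c$, and Theorem 1(b) covers $\lambda=c$. For $\lambda>c$ the optimal error is $\sqrt{\lambda^2-c^2}-c\arccos(c/\lambda)$, and it is attained without knowing the plant.

### Substrate dynamics

We use the model of [7,9] on the finite age interval of [1]. Replace the birth law in (1) by
$$x(0,t)=\varphi(S)\langle k,x\rangle,\qquad S'=D(S_{\rm in}-S)-R,\qquad R=\varphi(S)\langle q,x\rangle.\tag{7}$$
Here $q\ge0$ is continuous, $q^*:=\langle q,x^*\rangle>0$, and $0<S(0)<S_{\rm in}$. The function $\varphi$ is Lipschitz on $[0,S_{\rm in}]$, vanishes at 0 and is positive elsewhere.

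Fix any positive $f\in C^1$ with $f,f'\to0$. The *flush-and-track controller* runs rounds $n=1,2,\dots$. Round $n$ starts at $t_n$, with $t_1=0$.

1. **Flush.** Apply $D=\beta$ until the first $\tau_n\ge t_n+n$ such that $w\le-n$ throughout $[\tau_n-n,\tau_n]$.
2. **Track.** Apply (6) until the first $t_{n+1}\ge\tau_n+n|w(\tau_n)|$ at which $|w|\ge2f$, if there is one.

This controller measures only $y$ and uses no model parameters. Switching after a failed performance test is a classical adaptive control idea [10].

**Theorem 3.** *Let $p\in C^1$. There are $\varepsilon_1,C>0$, depending only on $\mu,k,p,q$, with the following property. Suppose $\varphi\le1$ everywhere and $\varphi\ge1-\varepsilon$ on $[S_0,S_{\rm in}]$, where $0\le\varepsilon<\varepsilon_1$. Suppose $r\in C^1$ and*
$$m>C\varepsilon,\qquad(1+C\varepsilon)\,q^*\sup y_{\rm ref}<D^*(S_{\rm in}-S_0).\tag{8}$$
*Then, from every initial state, flush-and-track gives $|w(t)|<2f(t)$ for all large $t$. The number of rounds is bounded independently of the initial state.*

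*Conversely, if some input tracks a reference with $S\ge S_0$ eventually, then $(1-C\varepsilon)q^*\limsup y_{\rm ref}\le D^*(S_{\rm in}-S_0)$.*

For Monod kinetics $\varphi=S/(K_s+S)$, one may take $\varepsilon=K_s/(K_s+S_0)$. So every reference admitted in [1] with $\sup y_{\rm ref}<D^*S_{\rm in}/q^*$ is globally tracked once $K_s$ is small enough.

For set points, no smallness condition is needed.

**Theorem 4.** *Let $\varphi$ be nondecreasing, and let $(x_e,S_e)$ be any positive equilibrium of (7) with $S_e<S_{\rm in}$. For every $\gamma>0$, the positive feedback*
$$D=\frac{R}{S_{\rm in}-S_e}+\gamma(S_e-S)_+\tag{9}$$
*makes it globally asymptotically stable with respect to $|S-S_e|+\|\ln(x/x_e)\|_\infty$. If $k\le cq$, this remains true when (9) is capped at any $\beta>c\|\varphi\|_\infty\|q\|_\infty$.*

Feedback of this type is known for ODE chemostats [8,11]. The new point is that it works for the PDE with arbitrary kernels.

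**Scope.** Exact convergence in Theorems 2 and 3 uses a gain that tends to infinity, although $D$ stays in $[\alpha,\beta]$. Theorem 4 measures $S$ and $R$ and takes $\alpha=0$. Tracking of time-varying yields under strong substrate limitation is not settled here.

## 3. Two lemmas on the age profile

In the proofs, $C$ and $c$ denote positive constants that may change from line to line.

Let $x$ solve (1) with birth law $x(0,t)=\theta(t)\langle k,x\rangle$, where $\theta>0$ is continuous. As in [2], integration along characteristics gives
$$x(a,t)=x^*(a)\,b(t-a)\,e^{D^*t-\int_0^tD},\qquad b(t)=\theta(t)\int_0^A\kappa(a)b(t-a)\,da\quad(t>0),\tag{10}$$
with history $b(-a)=u(a):=x(a,0)/x^*(a)$. Since $K'=-\kappa$, $K(0)=1$ and $K(A)=0$,
$$(\ln\Pi(x))'=D^*-D+(\theta-1)\frac{\langle\kappa,x/x^*\rangle}{\bar a\,\Pi(x)}.\tag{11}$$

By the Neumann series, $b$ is monotone in $u$ and in $\theta$. When $\theta\equiv1$, constants solve the equation for $b$, so $\operatorname{ess\,inf}u\le b\le\operatorname{ess\,sup}u$. In that case $H(x(t))$ is nonincreasing and independent of $D$.

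The first lemma expresses the classical renewal theorem [12] in Hilbert's projective metric $H$; compare [13].

**Lemma 1.** *We have $0<\omega_*<\infty$, and the supremum defining $\omega_*$ is attained. Let $0<\nu<\omega_*$. There is $T>2A$, with $e^{-\nu T}\le\frac12$, such that for $\theta\equiv1$ and every initial state $x$,*
$$\Big|\frac{b(t)}{\Pi(x)}-1\Big|\le\tfrac13e^{-\nu T}\min(1,H(x))\qquad(T-A\le t\le T).\tag{12}$$
*In particular, $H(\Phi_Tx)\le e^{-\nu T}\min(1,H(x))$.*

*Proof.* Since $\kappa$ is a probability density, the only root of $\hat\kappa=1$ in $\operatorname{Re}s\ge0$ is 0. It is simple, because $\hat\kappa'(0)=-\bar a$. By the Riemann–Lebesgue lemma, $\hat\kappa(s)\to0$ as $|s|\to\infty$ in each right half-plane. Each such half-plane therefore contains finitely many roots.

If 0 were the only root, Hadamard's theorem would give $1-\hat\kappa(s)=\bar a\,se^{\lambda s}$ for some $\lambda$. This contradicts $\hat\kappa(s)\to0$ as $s\to+\infty$, and proves the first assertion.

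Fix $\nu'\in(\nu,\omega_*)$ and let $U=\sum_{n\ge1}\kappa^{*n}$. The continuous function $U-\kappa$ has transform $\hat\kappa^2/(1-\hat\kappa)$. By Plancherel's theorem, this is integrable on vertical lines that contain no root. Moving the inversion contour from $\operatorname{Re}s=1$ to $\operatorname{Re}s=-\nu'$ gives
$$|U(t)-1/\bar a|\le Ce^{-\nu't}.$$

Extend $\kappa$ by zero and put $F(t)=\int_0^A\kappa(t+a)u(a)\,da$. Then $b=F+U*F$ on $t>0$, the function $F$ vanishes for $t>A$, and $\int_0^\infty F=\langle K,u\rangle$.

Apply this to the history $u-\Pi(x)$, for which $\int F=0$. For $t>A$ we obtain
$$|b(t)-\Pi(x)|\le Ce^{-\nu't}\,\bar a^{-1}\langle K,|u-\Pi(x)|\rangle\le Ce^{-\nu't}\,\Pi(x)\min(2,e^{H(x)}-1).$$
Since $\min(2,e^H-1)\le2\min(1,H)$, estimate (12) holds for large $T$. The last assertion follows from $\ln\frac{1+s}{1-s}\le3s$ for $0\le s\le\frac12$. ∎

**Lemma 2.** *Fix $T$ as in Lemma 1. There are $\varepsilon_0,C_0>0$ such that, if $|\theta-1|\le\varepsilon\le\varepsilon_0$ on $[s,s+T]$, then*
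$$H(x(s+T))\le\tfrac12\min(1,H(x(s)))+C_0\varepsilon.\tag{13}$$
*If also $H(x(s))\le1$, then $H(x(t))\le H(x(s))+C_0\varepsilon$ throughout $[s,s+T]$.*

*Proof.* Take $s=0$ and $\varepsilon_0<1$, and write $\Pi_0=\Pi(x(0))$. Let $\bar b$ solve (10) with the same history and $\theta\equiv1$. The difference $d=b-\bar b$ has zero history and satisfies $d=(\theta-1)\bar b+\theta\,(\kappa*d)$.

From $\bar b=F+U*F$ we get $\int_0^T\bar b\le(1+T\|U\|_\infty)\bar a\,\Pi_0$. Gronwall's inequality then gives
$$|d(t)|\le\varepsilon\bar b(t)+C\varepsilon\Pi_0\qquad(0<t\le T).$$

By (12), $\bar b\ge\Pi_0/3$ on $[T-A,T]$. If $H(x(0))\le1$, this lower bound holds on all of $[0,T]$. Wherever it holds, $|\ln(b/\bar b)|\le C\varepsilon$, provided $\varepsilon_0$ is small. The two claims now follow from Lemma 1 and the monotonicity of $H$ along $\Phi$. ∎

## 4. Proof of Theorem 1

Choose $\nu\in(\omega,\min(\omega_o,\omega_*))$ and take $T$ from Lemma 1. Let $W(x)$ be the supremum in (3). Then $H\le W\le e^{\nu T}H$.

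Lemma 1 gives $e^{\nu(s+T)}H(\Phi_{s+T}x)\le e^{\nu s}H(\Phi_sx)$, so $W$ is also the supremum over all $s\ge0$. Since $W$ is invariant under scaling, $e^{\nu t}W(x(t))$ is nonincreasing for every input.

Both $y$ and $\Pi(x)$ are weighted averages of $x/x^*$. Thus $\delta=\ln(y/\Pi(x))$ satisfies $|\delta|\le H\le W$. It is continuous and independent of the input, and $w=\eta+\delta$.

Put $v=D^*-r'$, which lies in $[\alpha,\beta]$ when $m_\pm\ge0$. By (2) and (11),
$$\eta'=v-\operatorname{sat}(v+\gamma\eta+\zeta_2+\gamma\delta),\qquad\zeta'=\Lambda\zeta+l\delta,$$
where $\Lambda=\begin{pmatrix}-l_1&1\\-l_2&0\end{pmatrix}$ and $l=(l_1,l_2)^\top$. This system is globally Lipschitz in $(\eta,\zeta)$, so solutions are unique and global.

Choose $P>0$ with $\Lambda^\top P+P\Lambda\le-2\nu P$, scaled so that $|\zeta|\le|\zeta|_P:=(\zeta^\top P\zeta)^{1/2}$. Then $|\zeta|_P'\le-\nu|\zeta|_P+|l|_PW$ a.e. Set
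$$c_1=\frac1{\nu-\omega},\qquad c_2=\frac{\gamma+c_1|l|_P}{\nu-\omega},\qquad N=c_1|\zeta|_P+c_2W.$$
These choices give $N'\le-\omega N-|\zeta_2|-\gamma|\delta|$ a.e. Since sat is 1-Lipschitz,
$$|\eta|'\le-\min(\gamma|\eta|,m_{\operatorname{sgn}\eta})+|\zeta_2|+\gamma|\delta|\quad\text{a.e.},$$
where either sign may be used when $\eta=0$. Adding the two inequalities yields
$$V'\le-\min(\omega V,m_{\operatorname{sgn}\eta})\quad\text{a.e.}\tag{14}$$
Each of $V$, $e^{\omega t}V$ and $e^{\omega t}N$ is the sum of a locally Lipschitz function and a nonincreasing function. These differential inequalities may therefore be integrated.

The equivalence of $V$ and $\mathcal E$ follows from
$$\max(|\eta|,H/2)\le\|\ln(x/x_{\rm ref})\|_\infty\le|\eta|+H.$$

**(a)** By (14), $V\le m/\omega$ from time $V(0)/m$ onward. After that time $V'\le-\omega V$. This gives (4).

**(b)** We have $N\to0$, and $V$ decreases to a limit $\ell$, so $|\eta|\to\ell$. If $\ell>0$, then $\eta$ eventually has a fixed sign. Since $m_\pm\le\beta-\alpha$, (14) then gives $V'\le-c\,m_\pm$ for that sign. This is impossible when both integrals diverge.

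Conversely, every input satisfies $-m_+\le\eta'\le m_-$. If either integral is finite, a large $\eta(0)$ of the corresponding sign prevents $\eta\to0$.

**(c)** Let $s_0$ be a root of $\hat\kappa=1$ with real part $-\omega_*$. It is not real, because $\hat\kappa$ is strictly decreasing on $\mathbb R$. For small $\epsilon>0$, the function $b(t)=1+\epsilon\operatorname{Re}e^{s_0t}$ is a positive solution of (10) on $[-A,\infty)$.

Its oscillation on $[t-A,t]$ equals $e^{-\omega_*t}$ times a positive continuous periodic function. Hence, for every input, $\|\ln(x/x_{\rm ref})\|_\infty\ge H/2\ge ce^{-\omega_*t}$.

If $r$ is affine, the margins $m_\pm$ are constant. Take $x(0)=e^{\pm s}x_{\rm ref}(0)$, with the sign for which $m_\pm=m$, and use $-m_+\le\eta'\le m_-$. ∎

## 5. Proof of Theorem 2

**(b)** Let $X$ solve (5) with $h=D=0$ and the given initial state. Its birth rate solves a linear Volterra equation and is continuous. It has no first zero, since $k(\cdot,t)\not\equiv0$, so it stays positive.

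The solution of (5) is $x=e^{-Z}X$, where
$$Z'=D+B(t)e^{-Z},\qquad Z(0)=0,\qquad B=\langle h,X\rangle\ge0.$$
Hence $w=w_0-Z$, with $w_0$ continuous and independent of the input. Under (6) this is a locally Lipschitz scalar ODE with $0\le Z'\le\beta+B$, so it has a unique global solution.

Assume that $E^*$ and $\limsup f$ are finite. Fix $E>E^*$ and $\epsilon>\limsup f$. For large $t$, $w\ge\epsilon$ implies $D=\beta$. There are two cases.

*Case 1: $w>\epsilon$ for all large $t$.* Then $D=\beta$ on some interval $[t_0,\infty)$. By scalar comparison, $w\le\tilde w$, where $\tilde w$ is the error under any other input started from $x(t_0)$. Hence $\limsup w\le E^*$.

*Case 2: $w\le\epsilon$ at arbitrarily large times.* Choose an input $\tilde D$ which, from the same initial state, gives $|\tilde w|\le E$ eventually. The function $G=w-\tilde w=\tilde Z-Z$ is at most $E+\epsilon$ at arbitrarily large times. At large times with $G>E+\epsilon$, we have $w>\epsilon$ and $\tilde Z>Z$, so
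$$G'=\tilde D-\beta+B(e^{-\tilde Z}-e^{-Z})\le0.$$
Thus $G\le E+\epsilon$ eventually, and $\limsup w\le2E+\epsilon$.

The lower bound on $w$ is symmetric, with $\alpha$ in place of $\beta$. This proves (b).

**(a)** Put $\psi_d(\tau)=\max\{(d-\alpha)\tau,(d-\beta)\tau\}$ and $\psi=\psi_{D^*}$. The function $\psi$ is subadditive, and
$$\Delta=\lim_{\tau\to\infty}\ \sup_{s,t\ge\tau}\,[r(t)-r(s)-\psi(t-s)].$$
Let $\rho=\ln\Pi(x)$. By Lemma 1, $w=\rho-r+o(1)$. By (11), the inputs produce exactly those functions $\rho$ that have the given value $\rho_0=\rho(t_0)$ and satisfy
$$\rho(t)-\rho(s)\le\psi(t-s)\quad\text{for all }s,t\ge t_0.\tag{15}$$

From (15), $r(t)-r(s)-\psi(t-s)\le|\rho-r|(t)+|\rho-r|(s)$. Thus $\limsup|w|\ge\Delta/2$ for every state and input.

Also, $\rho-r\ge\rho_0-M_+-C$ and $\rho-r\le\rho_0+M_-+C$, with $C$ independent of $\rho_0$. Since $\rho_0$ is arbitrary, $E^*=\infty$ unless both $M_\pm\to\infty$.

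Now suppose both $M_\pm\to\infty$, and let $\Delta/2<E<\infty$. Choose $\tau\ge t_0$ so that, for all $s,t\ge\tau$,
$$r(t)-r(s)-\psi(t-s)\le2E,\qquad-\psi(t_0-t)\le r(t)-\rho_0\le\psi(t-t_0).$$
Following McShane's extension formula [14], define
$$\rho(t)=\min\Big\{\rho_0+\psi(t-t_0),\ \inf_{s\ge\tau}[r(s)+E+\psi(t-s)]\Big\}.$$
Subadditivity gives (15). The choice of $\tau$ gives $\rho(t_0)=\rho_0$ and $|\rho-r|\le E$ on $[\tau,\infty)$. Hence $E^*=\Delta/2$. The criterion for trackability follows from this formula and (b).

**(c)** Define
$$r_d^+(t)=\max_{0\le s\le2t}[r(s)-\psi_d(s-t)],\qquad r_d^-(t)=\min_{0\le s\le2t}[r(s)+\psi_d(t-s)],$$
and $\rho_d=(r_d^++r_d^-)/2$.

For $d$ near $D^*$ we have $\psi_d(\tau)\ge c|\tau|$. Since $r$ is bounded, only values $s$ with $|s-t|\le C$ matter in these extrema. For large $t$ this has three consequences:

- We have $|\rho_d(t)-\rho_{D^*}(t)|\le C|d-D^*|$.
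- The range of $s$ may be replaced by $[0,\infty)$. By subadditivity, $\rho_{D^*}$ satisfies (15) at large times.
- Both $r_{D^*}^+-r$ and $r-r_{D^*}^-$ lie in $[0,\Delta+o(1)]$. Hence $\limsup|\rho_{D^*}-r|\le\Delta/2$.

The controller can compute $d(t)=(\ln y(t)+\int_0^tD)/(1+t)$. By (10), this signal is continuous, is independent of the input, and tends to $D^*$.

The logarithmic reference $\tilde r(t)=\rho_{d(t)}(t)=\rho_{D^*}(t)+o(1)$ is therefore continuous and bounded, and has $\Delta=0$. By (a) and (b), law (6) applied to $\tilde r$, with $f\to0$, tracks it. So $\limsup|w|\le\Delta/2$, and equality follows from the lower bound in (a).

For the last claim, fix $x(0)=x^*$ and a deterministic controller that does not see future values of $r$. Put $c=\min(D^*-\alpha,\beta-D^*)$. Build $r$ in stages, each starting from $r=0$. In stage $n$:

1. Move linearly to $\pm1$ in time $1/n$, with sign opposite to that of $w$ at the start of the stage (either sign if $w=0$).
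2. Return to 0 at speed $c$.
3. Rest at 0 for time $2/c$.

After the first step, $|w|\ge1-(\beta-\alpha)/n$, so $\limsup|w|\ge1$. On the other hand, $|r(t)-r(s)|-c|t-s|\le1$ for all $s,t$. Together with the fast steps this gives $\Delta=1$, so $E^*=\frac12$. ∎

## 6. Proofs of Theorems 3 and 4

Write $\theta=\varphi(S)$ and $\sigma=S_{\rm in}-S$, so that $\sigma'=-D\sigma+R$.

The feedback laws are locally Lipschitz within each phase. Local existence and uniqueness follow by the usual contraction argument for the integral equations for $(b,S,\int D)$. The bounds
$$\|x(t)\|_1\le e^{\|\varphi\|_\infty\|k\|_\infty(t-s)}\|x(s)\|_1,\qquad \sigma'\ge-D\sigma,\qquad S'\ge-\operatorname{Lip}(\varphi)\langle q,x\rangle S$$
keep $S$ in $(0,S_{\rm in})$ and make solutions global. Round $n$ lasts at least $n$ time units, so switching times do not accumulate.

### Proof of Theorem 3

We may assume $\varepsilon>0$. Indeed, (8) is strict, and the converse for $\varepsilon=0$ follows by taking a limit. Put $\sigma_0=S_{\rm in}-S_0$ and $\bar y=\sup y_{\rm ref}$.

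**Step 1: estimates after a period of high substrate.** Choose $j\ge1$ with $2^{-j}\le\varepsilon$, and put $T_\varepsilon=jT$. Suppose $\sigma\le\sigma_0$ on $[t-T_\varepsilon,t]$. Iterating (13) gives $H(x(t))\le(1+2C_0)\varepsilon$, whatever the earlier state was.

Let $g=px^*\in C^1$, so that $\int g=1$, and let $G(t)=\int_0^Ag(a)b(t-a)\,da$. Then
$$G'(t)=g(0)b(t)-g(A)b(t-A)+\int_0^Ag'(a)b(t-a)\,da.$$
This expression vanishes when $b$ is constant, so $|G'|\le C(e^H-1)G$. Also $y=Ge^{D^*t-\int_0^tD}$, and both $y$ and $\langle q,x\rangle/q^*$ are averages of $x/x^*$. Therefore
$$|(\ln y)'+D-D^*|\le C_1\varepsilon,\qquad\Big|\frac R{q^*y}-1\Big|\le C_1\varepsilon,\tag{16}$$
where $C_1$ depends only on $\mu,k,p,q$.

Take $\varepsilon_1\le\varepsilon_0$ with $C_1\varepsilon_1\le\frac12\min(1,D^*)$. Take the constant $C\ge C_1$ of the theorem so large that, for $\varepsilon<\varepsilon_1$,
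$$\frac{1+C_1\varepsilon}{D^*-C_1\varepsilon}\le\frac{1+C\varepsilon}{D^*},\qquad\frac{1-C_1\varepsilon}{D^*+C_1\varepsilon}\ge\frac{1-C\varepsilon}{D^*}.$$

**Step 2: flushing restores the substrate.** Since $\theta\le1$, the function $b$ is bounded. An endless flush would give $w\le\text{const}-M_+(t)\to-\infty$, which triggers the stopping rule. So every flush ends.

We next bound the population by the measured yield. For $s\ge0$ we have $x(a,s+a)\ge c_0x(0,s)$, where $c_0=e^{-(\|\mu\|_\infty+\beta)A}$. Hence, for $t\ge2A$,
$$\int_{t-2A}^ty\ \ge\ c_0\|p\|_1\int_{t-2A}^{t-A}x(0,s)\,ds\ \ge\ c_0\|p\|_1\|x(t-A)\|_1\ \ge\ c_0\|p\|_1e^{-A\|k\|_\infty}\|x(t)\|_1.$$

On $[\tau_n-n,\tau_n]$ we have $y\le\bar ye^{-n}$. Thus $\sigma'\le-\beta\sigma+C_2e^{-n}$ on $[\tau_n-n+2A,\tau_n]$, with $C_2$ independent of $n$ and of the initial state. For $n\ge4A$ it follows that
$$\sigma\le s_n:=S_{\rm in}e^{-\beta(n/2-2A)}+C_2e^{-n}/\beta\qquad\text{on }[\tau_n-n/2,\tau_n].$$

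**Step 3: a sufficiently late round never ends.** Put $m_0=m-C_1\varepsilon>0$ and $f_n=\sup_{t\ge n}f(t)$. By (8), we can fix $n\ge\max(4A,2T_\varepsilon,2/m_0)$, independently of the initial state, such that
$$\sup_{t\ge n}|f'(t)|\le\frac{m_0}2,\qquad s_n+\frac{(1+C_1\varepsilon)\,q^*\bar y\,e^{f_n}}{D^*-C_1\varepsilon}<\sigma_0.\tag{17}$$

Suppose round $n$ is reached. Let $J=[\tau_n,t^*)$ be the maximal interval on which its tracking phase continues and $\sigma<\sigma_0$. By Steps 1 and 2, (16) holds on $J$.

On $J$, law (6) therefore gives $w'\le-m_0$ when $w\ge f$, and $w'\ge m_0$ when $w\le-f$. Since $w(\tau_n)<0$, we have $w\le f$ throughout $J$. We also have $w\ge-f$ once $t\ge\tau_n+2|w(\tau_n)|/m_0$. This time is no later than the start of the test in the tracking phase.

For $s\le t$ in $J$, (16) gives $y(s)e^{-\int_s^tD}\le y(t)e^{-(D^*-C_1\varepsilon)(t-s)}$. Consequently
$$\sigma(t)=\sigma(\tau_n)e^{-\int_{\tau_n}^tD}+\int_{\tau_n}^tR(s)e^{-\int_s^tD}ds\ \le\ s_n+\frac{(1+C_1\varepsilon)q^*y(t)}{D^*-C_1\varepsilon}.\tag{18}$$
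Since $y\le\bar ye^{f_n}$, (17) keeps $\sigma$ a fixed distance below $\sigma_0$.

Neither condition defining $J$ can fail at a finite time, so $t^*=\infty$. There are thus at most $n$ rounds. In the last round the test never fails, which means that $|w|<2f$ eventually.

**Converse.** If $\sigma\le\sigma_0$ eventually, then (16) holds a.e. after some time $t_0$. Using the opposite bounds in the integral formula in (18) gives
$$\sigma_0\ge(1-C_1\varepsilon)\,q^*y(t)\int_{t_0}^te^{-(D^*+C_1\varepsilon)(t-s)}ds.$$
Let $t\to\infty$ and use $y/y_{\rm ref}\to1$. ∎

**Remark.** Controller (2) cannot replace flush-and-track, even when $\varepsilon=0$. For small $\alpha>0$, put $\ell(a)=e^{-\alpha a-\int_0^a\mu}$ and choose $S$ with $\varphi(S)\langle k,\ell\rangle=1$. Then (7) has an equilibrium with $D=\alpha$ and yield
$$\frac{\alpha(S_{\rm in}-S)\langle p,\ell\rangle}{\varphi(S)\langle q,\ell\rangle}=O(\alpha).$$
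For any larger constant reference, this state together with $z=(w,\alpha)$ is an equilibrium of the closed loop with (2), for all gains.

### Proof of Theorem 4

Divide $\varphi$ by $\varphi(S_e)$ and multiply $k$ and $q$ by the same number. The system is unchanged, and now $\varphi(S_e)=1$. Define $D^*,x^*,q^*$ from these data. The equilibrium dilution rate is then $D^*>0$, and $x_e=y_ex^*$ with $q^*y_e=D^*\sigma_e$, where $\sigma_e=S_{\rm in}-S_e$.

Under (9),
$$S'=\frac R{\sigma_e}(S_e-S)+\gamma\sigma(S_e-S)_+.$$
Thus $S$ moves monotonically toward $S_e$. If $S(0)\le S_e$, it converges exponentially.

If $S(0)>S_e$, then $\theta\ge1$, so $b$ is bounded below by a positive constant. Here $S'=-D(S-S_e)$, so a limit above $S_e$ would force $\int_0^\infty D<\infty$. But then (10) gives $x\ge ce^{D^*t}x^*$ and $D\to\infty$, a contradiction.

Hence $S\to S_e$ in all cases. So $\theta\to1$, and Lemma 2 gives $H\to0$.

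Let $\eta=\ln(\Pi(x)/y_e)$. By (9) and (11),
$$\eta'=D^*(1-e^{\eta+d_1})+d_2,\qquad|d_1|\le H+|\ln\theta|,\qquad|d_2|\le\gamma|S-S_e|+|\theta-1|e^H/\bar a.$$
For each $\epsilon>0$, if $d_1$ and $d_2$ are small enough, then $|\eta|$ decreases at a uniform positive speed whenever $|\eta|\ge\epsilon$. Therefore $\eta\to0$. Since $\|\ln(x/x_e)\|_\infty\le|\eta|+H$, the equilibrium is globally attractive.

If the initial error is small, then $|S-S_e|$ stays small by monotonicity. The two estimates of Lemma 2 keep $H$ small, and the equation above keeps $|\eta|$ small. This proves stability.

Finally, assume $k\le cq$ and cap the input at $\beta>\beta_0:=c\|\varphi\|_\infty\|q\|_\infty$. With $Z=\int_0^tD$ we have $(\sigma e^Z)'=Re^Z$ and $x(0,t)\le cR$. For $t\ge A$, therefore,
$$e^{Z(t)}\|x(t)\|_1\le\int_{t-A}^te^{Z(s)}x(0,s)\,ds\le c\,\sigma(t)e^{Z(t)}.$$
So $R\le\beta_0\sigma$ for $t\ge A$. From then on, the cap is inactive when $S\ge S_e$ and when $S$ is close to $S_e$. For $S<S_e$ we have $S'\ge\sigma_e\min\{\beta-\beta_0,\gamma(S_e-S)\}$. The attractivity proof thus applies from time $A$.

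The same bound at the equilibrium gives $D^*\le\beta_0<\beta$. The cap is therefore inactive near the equilibrium, and stability is unaffected. ∎
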